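\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,booktabs}
\usepackage[matrix,arrow]{xy}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{corollaryA*}{Corollary A}
\newtheorem*{corollaryB*}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}

\title{The $\delta$-invariants of Fano's last Fanos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{We work over $\mathbb{C}$.}

\begin{document}

\begin{abstract}
We compute the $\delta$-invariant of every smooth Fano threefold that is the blow up of a conic on an intersection of two quadrics in $\PP^5$. It takes exactly eight values, ranging from $\frac{77}{71}$ to $\frac{44}{37}$, and it is determined by the relative position of a plane quartic and a conic.
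\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1949, Fano described a class of threefolds of degree $22$ in $\PP^{13}$, see \cite{Fano}. Andreatta and Pignatelli \cite{AP} placed them in Family No.~2.16 of the Mori--Mukai list, whose smooth members are now called Fano's last Fanos. Each such threefold $X$ has two extremal contractions
$$
\xymatrix{
&X\ar[ld]_{f}\ar[rd]^{g}&\\
V&&\PP^2.}
$$
Here $V\subset\PP^5$ is a smooth intersection of two quadrics, $f$ contracts a surface $E$ to a smooth conic $C$, and $g$ is a conic bundle whose discriminant $\Delta$ is a quartic curve.

A general $X$ is K-stable by \cite[Section~5.6]{Book}, and the same book conjectures that all of them are. Cheltsov, Hwang, K\"uronya, Laface, Mangolte, Massarenti, Park and Zhao found an effective sufficient condition.

\begin{theorem*}[{\cite{CHK}}]
Let $X$ be defined over $\Bbbk\subset\mathbb{C}$, and let $G\subset\mathrm{Aut}(X)$. If no $\Bbbk$-point of $\mathrm{Sing}(\Delta)$ is fixed by $G$, then $X_{\mathbb{C}}$ is K-stable.
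\end{theorem*}

Their proof gives $\delta_O(X)\geqslant\frac{176}{171}$ for points $O$ in reduced fibers of $g$, and it does not cover the double fibers. Kaloghiros, Liu, Petracci and Zhao later proved that K-semistable limits of these threefolds are again blow ups of conics on intersections of two quadrics \cite[Theorem~A.1]{KLPZ}.

In this paper, we find the exact value of $\delta(X)$ for every smooth $X$. The answer involves a second plane curve. The morphism $E\to\PP^2$ has degree two, and its branch curve $B$ is a reduced conic. We call $p\in\Delta$ \emph{special}, and attach a line $T$ to it, in two situations:
\begin{itemize}
\item $p\in B$; then $B$ is smooth at $p$, and $T$ is the tangent line of $B$ at $p$;
\item $p\notin B$, and some line $T$ that meets $B$ in a single point satisfies $(\Delta\cdot T)_p=4$.
\end{itemize}

\begin{maintheorem*}
Let $X$ be a smooth Fano threefold in Family No.~2.16. Every special point $p$ belongs to one row of the following table, and $\delta(X)$ is the minimum of $\delta(p)$ over the special points.
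\begin{center}
\renewcommand{\arraystretch}{1.15}\upshape
\begin{tabular}{ccccc}
\toprule
position of $p$ & $\Delta$ at $p$ & the conic $B$ & $(\Delta\cdot T)_p$ & $\delta(p)$\\
\midrule
$p\in B$ & smooth & any & $2$ & $44/37$\\
$p\notin B$ & smooth & any & $4$ & $77/65$\\
$p\in B$ & smooth & smooth & $3$ & $88/75$\\
$p\in B$ & smooth & smooth & $4$ & $220/189$\\
$p\in B$ & singular & any & $2$ & $22/19$\\
$p\in B$ & smooth & two lines & $4$ & $55/49$\\
$p\in B$ & singular & smooth & $3$ & $220/199$\\
$p\in B$ & singular & two lines & $4$ & $77/71$\\
\bottomrule
\end{tabular}
\end{center}
Each of the eight numbers equals $\delta(X)$ for some $X$, and a general $X$ has $\delta(X)=\frac{44}{37}$.
\end{maintheorem*}

Since $\delta(X)>1$ implies K-stability \cite{FO,BJ}, the hypothesis on $\mathrm{Sing}(\Delta)$ in \cite{CHK} can be dropped, and we get the optimal uniform bound.

\begin{corollaryA*}
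One has $\frac{77}{71}\leqslant\delta(X)\leqslant\frac{44}{37}$, and both bounds are attained. In particular, $X$ is K-stable.
\end{corollaryA*}

\begin{corollaryB*}
If $\Delta$ is smooth, then $\delta(X)\geqslant\frac{55}{49}$. If $\Delta$ is singular, then $\delta(X)\leqslant\frac{22}{19}$.
\end{corollaryB*}

The curves $\Delta$ and $B$ are easy to find from equations. As in \cite{CHK}, we work on the blow up $\widetilde{\PP}^5$ of $\PP^5$ along the plane $\Pi$ spanned by $C$. Its Cox ring is $\mathbb{C}[x_1,x_2,x_3,y_1,y_2,y_3,z]$. The $x_i$ are coordinates on $\PP^2$, the $u_i=zx_i$ and the $y_j$ are coordinates on $\PP^5$, and $z$ cuts out $E$. After completing squares, $X$ is given by $F_1=F_2=0$, where
\begin{equation}\label{eq:X}
F_1=\alpha_1y_1-\alpha_2y_2-\alpha_3y_3-z\alpha,\qquad F_2=y_1y_3-y_2^2-z^2\beta.
\end{equation}
Here the $\alpha_j$ are linear forms and $\alpha,\beta$ are quadratic forms in $x_1,x_2,x_3$. Put $\gamma=\alpha_2^2+4\alpha_1\alpha_3$. Then
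$$
B=\{\gamma=0\},\qquad \Delta=\{\alpha^2+\beta\gamma=0\}.
$$

\begin{example*}
Let $V$ be given by
$$
u_3y_1-u_1y_3-u_2^2=y_1y_3-y_2^2-u_1u_2-u_1u_3-u_3^2=0.
$$
The singular quadrics of the pencil correspond to $\infty$ and to the five distinct roots of $\tau(\tau^2-1)^2+1$, so $V$ is smooth. We have $B=\{x_1x_3=0\}$ and $\Delta=\{x_2^4+4x_1x_3(x_1x_2+x_1x_3+x_3^2)=0\}$. The point $[1:0:0]$ belongs to the last row of the table, so $\delta(X)=\frac{77}{71}$.
\end{example*}

To prove Main Theorem, we degenerate the equations of $X$ at each point to those of a threefold with a torus action. When the limit is integral, the expected vanishing order of the corresponding valuation is a linear function of the weights. We prove our local estimates for the limits as well as for $X$, so that they can be applied a second time on the limit. This second application makes them sharp.

Our use of bases compatible with two filtrations is a form of the method of Abban and Zhuang \cite{AZ}. Its interpretation through barycenters of Okounkov bodies is due to Fujita \cite{Fujita}, and convexity estimates for such barycenters appear in \cite{AZ2,CFST}. Initial degenerations were applied to toric varieties in \cite{BJ}. Lemma~\ref{lem:weights} is an analogue of the formulas for Futaki invariants of complete intersections in \cite{Lu,ADV}, and Lemma~\ref{lem:torus} is a local version of a familiar argument for torus actions of complexity one, cf.\ \cite{IS}.

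\section{Thresholds and Okounkov bodies}

In this section, $X$ is an integral projective threefold with an ample line bundle $L$ such that $L^3=22$.

\subsection{Local thresholds}

For a divisorial valuation $v$, we rescale the expected vanishing order and put
$$
s(v)=44\,S(L;v)=2\int_0^\infty\vol(L-\tau v)\,d\tau .
$$
For a prime divisor $D$, we write $s(D)=s(\mathrm{ord}_D)$. If $Z$ is a subvariety that meets the smooth locus, let
$$
\sigma_Z(X)=\sup\frac{s(v)}{A(v)},
$$
where $A$ is the log discrepancy and $v$ runs over divisorial valuations whose center contains $Z$. For a smooth Fano threefold with $L=-K_X$, we have $\delta_O(X)=44/\sigma_O(X)$ and $\delta(X)=\inf_{O\in X}\delta_O(X)$.

A basis $h_1,\ldots,h_N$ of $H^0(X,mL)$ gives the \emph{basis type} divisor $D_m=\frac{1}{mN}\sum\{h_i=0\}$. We use three known facts.
\begin{itemize}
\item Any two filtrations of $H^0(X,mL)$ have a common compatible basis \cite[Lemma~3.1]{AZ}.
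\item If the bases are compatible with $v$, then $44\,v(D_m)\to s(v)$. Given $\epsilon>0$, there is $m_0$ such that $44\,v(D_m)\leqslant(1+\epsilon)s(v)$ for all $m\geqslant m_0$, all $v$ and all $D_m$, see \cite[Lemma~2.9, Corollary~2.10]{BJ}. Normality is not needed, since normalization changes $h^0(mL)$ by $O(m^2)$.
\item The log canonical threshold of a function germ is at least that of its initial form with respect to positive weights \cite{DK}.
\end{itemize}
Thus, to prove $\sigma_Z(X)\leqslant c$, it is enough to find, for each $v$ as above, each $c'>c$ and all $m\gg0$, a divisor $D_m$ compatible with $v$ such that $(X,\frac{44}{c'}D_m)$ is log canonical at the general point of $Z$.

Given local coordinates and a weight $w=(w_1,w_2,w_3)$, we also write $w$ for the associated monomial valuation. It has $A(w)=w_1+w_2+w_3$.

\begin{lemma}\label{lem:sum}
Let $D$ and $D'$ be distinct prime divisors with local equations $h$ and $h'$. Then
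$$
w(h)s(D)+w(h')s(D')\leqslant s(w).
$$
\end{lemma}

\begin{proof}
Evaluate $w$ on basis type divisors compatible with both $D$ and $D'$.
\end{proof}

\subsection{Okounkov bodies}

Fix local coordinates $t_1,t_2,t_3$ at a smooth point $O$, and fix a monomial order. The \emph{leading monomial} of a power series is its smallest monomial. The exponents of the leading monomials of sections of $mL$, divided by $m$, equidistribute in the Okounkov body $\Omega\subset\mathbb{R}^3_{\geqslant0}$, and $6\vol(\Omega)=22$, see \cite{KK,Bou}. We call $6\vol$ the \emph{normalized volume}, and we identify monomials with their exponents. Let $(b_1,b_2,b_3)$ be $44$ times the barycenter of $\Omega$.

\begin{lemma}\label{lem:body}
The following assertions hold.
\begin{enumerate}
\item One has $\sigma_O(X)\leqslant\max\{b_1,b_2,b_3\}$.
\item For the lexicographic order, $s(\{t_1=0\})=b_1$, and the curve $Z=\{t_1=t_2=0\}$ satisfies $\sigma_Z(X)\leqslant\max\{b_1,b_2\}$.
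\item If the face of $\Omega$ on which the $i$-th coordinate vanishes has area at least $\frac72$, then $b_i<35$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a basis compatible with $v$ and with the monomial order. Let $t^\nu$ be the leading monomial of the product of its elements. Then $\frac{44}{mN}\nu\to(b_1,b_2,b_3)$. Since $\nu$ is a vertex of the Newton polyhedron, $t^\nu$ is an initial form for some positive weights. So the log canonical threshold of the product at $O$ is at least $1/\max\nu_i$, which gives (1). For the lexicographic order, the basis is compatible with $\{t_1=0\}$, and the leading monomial at a general point of $Z$ is $t_1^{\nu_1}t_2^{\nu_2}$. This gives (2).

For (3), compare $\Omega$ with a cone of the same volume over this face. Its height is at most $\frac{22}{7}$. By the Brunn--Minkowski inequality, the parallel slices of $\Omega$ are at least as large as those of the cone up to some level, and at most as large above it. Hence $b_i\leqslant44\cdot\frac14\cdot\frac{22}{7}<35$.
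\end{proof}

\section{Degenerations of Fano's last Fanos}

\subsection{Models and weights}

Let $H$ and $H'$ be the pullbacks to $\widetilde{\PP}^5$ of the hyperplane classes of $\PP^5$ and $\PP^2$. Then $\deg x_i=H'$, $\deg y_j=H$ and $\deg z=H-H'$. Put $L=H+H'$.

\begin{definition}
A \emph{model} is a threefold $X=\{F_1=F_2=0\}\subset\widetilde{\PP}^5$, where $\deg F_1=L$, $\deg F_2=2H$, and $R=\mathbb{C}[x_i,y_j,z]/(F_1,F_2)$ is a domain of dimension $5$.
\end{definition}

A model has $L^3=22$, and $R_{mL}=H^0(X,mL)$ for $m\gg0$. Fano's last Fanos are models with $L=-K_X$. For any model, we keep the notation $g$, $\Delta$ and $E=\{z=0\}$. We let $V\subset\PP^5$ be the intersection of the quadrics $Q_1=zF_1$ and $Q_2=F_2$, so that $X\setminus E\cong V\setminus\Pi$. For $N\in E$, let $\ell_N$ be the linear form in $x_1,x_2,x_3$ obtained from $F_1$ by substituting $z=0$ and the $y$-coordinates of $N$.

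We freely apply graded automorphisms of the Cox ring, rescale the equations, and add multiples of $zF_1$ to $F_2$. We use three kinds of charts. In each of them, two variables are set to $1$, three are local coordinates, and two are eliminated.
\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ccccl}
\toprule
chart & set to $1$ & local coordinates & eliminated & \multicolumn{1}{c}{$s(w)$}\\
\midrule
a & $x_1,z$ & $(x,y,t)=(x_2,x_3,y_3)$ & $y_1,y_2$ & $26w_1+26w_2+16w_3+5d_1+8d_2$\\
b & $x_1,z$ & $(x,y,t)=(x_2,y_2,y_3)$ & $y_1,x_3$ & $26w_1+16w_2+16w_3+5d_1+18d_2$\\
c & $x_1,y_1$ & $(x,y,z)=(x_2,y_2,z)$ & $x_3,y_3$ & $26w_1+16w_2+23w_3+15d_1+8d_2$\\
\bottomrule
\end{tabular}
\end{center}
A model $X_0$ is \emph{standard} for a chart if its equations can be solved there, one after the other, for the eliminated variables as polynomials in the local coordinates without constant terms. The chart is then an open subset $U\cong\mathbb{A}^3$ of $X_0$.

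Give the local coordinates non-negative integer weights $w=(w_1,w_2,w_3)$, the eliminated variables weights $d_1,d_2$, and the other two variables weight zero. Let $O\in X$ be the origin of the chart. We say that $(X,O)$ \emph{degenerates} to a standard model $X_0$ with weight $w$ if the parts of lowest weight of $F_1$ and $F_2$ are the equations of $X_0$. These parts have weights $d_1$ and $d_2$, so $d_1$ and $d_2$ are determined by $w$ and $X_0$. In this situation, the three local coordinates are also local coordinates on $X$ at $O$.

\begin{lemma}\label{lem:weights}
Let $X$ be a model.
\begin{enumerate}
\item If $(X,O)$ degenerates to $X_0$ with weight $w$, then $s(w)$ is given by the last column above, both on $X$ and on $X_0$.
\item If a non-zero element of $R$ of degree $H$ (respectively, $H'$) vanishes to order $e$ along a prime divisor $D$, then $s(D)\geqslant16e$ (respectively, $s(D)\geqslant26e$).
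\end{enumerate}
\end{lemma}

\begin{proof}
The rings $R$ and $R_0$ of the two models have the same Hilbert function. Hence $R_0$ is the graded ring of the weight filtration of $R$. Since $R_0$ is a domain, each $(R_0)_{mL}$ embeds in the coordinate ring of $U$. So the weight filtration of $R_{mL}$ is the filtration by the valuation $w$.

For a class $M$, put
$$
c(M)=\lim_{m\to\infty}\frac{44\sum_{j\geqslant1}\dim R_{mL-jM}}{m\dim R_{mL}}.
$$
Let $\omega(h)$ be the weight of a variable $h$. The Hilbert series of $R_0$, refined by the weight, is
$$
\prod_{i=1}^2(1-\tau^{d_i}e^{\deg F_i})\Big/\prod_h(1-\tau^{\omega(h)}e^{\deg h}).
$$
Differentiating at $\tau=1$, we see that $\frac{44}{m}$ times the average weight of $(R_0)_{mL}$ tends to
\begin{equation}\label{eq:linear}
\sum_h\omega(h)c(\deg h)-d_1c(L)-d_2c(2H).
\end{equation}
We have $c(L)=11$. Since $(aH+H')^3=4a^3+12a^2+6a$, we get
$$
c(H)=2\int_0^1(4a^3+12a^2+6a)\,da=16,\qquad c(2H)=8.
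$$
Applying \eqref{eq:linear} to the two gradings in which $(x_i,y_j,z)$ have weights $(0,1,1)$ and $(1,1,0)$, we must get $44$ and $88$. Thus $c(H-H')=23$ and $c(H')=26$. Now \eqref{eq:linear} gives (1). For (2), compare $\mathrm{ord}_D$ with the filtration by powers of the given element.
\end{proof}

\subsection{Thresholds under degeneration}

\begin{lemma}\label{lem:degeneration}
Suppose that $(X,O)$ degenerates to $X_0$ with a positive weight $w$. Then $\sigma_O(X)\leqslant\sigma_O(X_0)$, and
$$
\frac{s(w)}{A(w)}\leqslant\sigma_O(X)\leqslant\max\Big\{\frac{s(w)}{A(w)},\ \sup_Z\sigma_Z(X_0)\Big\},
$$
where $Z$ runs over the closures of the orbits in $U\setminus\{O\}$ of the $\mathbb{G}_m$-action with weights $w$.
\end{lemma}

\begin{proof}
Take $D_m$ compatible with $v$ and with $w$. The initial forms of the basis are a basis of $(R_0)_{mL}$, and they give an invariant basis type divisor $D_m^0$. If $(U,\frac{44}{c'}D_m^0)$ is log canonical at $O$, then so is $(X,\frac{44}{c'}D_m)$. This holds for $m\gg0$ if $c'>\sigma_O(X_0)$.

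Now let $c'$ exceed the maximum in the statement, and let $m\gg0$. The pair $(U,\frac{44}{c'}D_m^0)$ is log canonical at the general point of each orbit in $U\setminus\{O\}$, and hence on all of $U\setminus\{O\}$. The weighted blow up of $O$ is an orbifold line bundle over its exceptional divisor, and the strict transform of $D_m^0$ is a pullback from this divisor. The exceptional divisor has non-negative log discrepancy, because $c'>s(w)/A(w)$. So the pair is log canonical at $O$ too.
\end{proof}

\begin{lemma}\label{lem:torus}
Let $\mu_1,\mu_2$ be coprime non-constant monomials in the local coordinates, with $\mu_1/\mu_2$ primitive. Let $w',w''$ span the cone of non-negative weights satisfying $w(\mu_1)=w(\mu_2)$. Suppose that the equations of a standard model $X_0$ are homogeneous for both. Then $\sigma_O(X_0)$ is at most the supremum of $s/A$ over $w'$, $w''$, the three coordinate planes, and the divisors $D_\lambda=\{\mu_1=\lambda\mu_2\}$ with $\lambda\in\mathbb{C}^*$.
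\end{lemma}

\begin{proof}
Argue as above, with a positive weight in the cone that separates the characters of the two-dimensional torus on $(R_0)_{mL}$. Then $D_m^0|_U$ is supported on the coordinate planes and on the $D_\lambda$. Cut the positive octant along the cone. On the resulting toric modification of $U$, the function $\mu_1/\mu_2$ is a morphism to $\PP^1$. The toric boundary, together with any distinct fibers over $\mathbb{C}^*$, is log canonical. So it is enough to check the log discrepancies of these divisors, and they are the ones listed.
\end{proof}

\subsection{The list of models}

Tables~\ref{table:1} and~\ref{table:2} contain the standard models that we need. In Table~\ref{table:1}, the letter in the name is the chart. All rows of Table~\ref{table:2} use chart~c.

Each row does define a model. Indeed, its two equations remain coprime when either of the two variables defining the chart is set to zero. So the part of $\mathrm{Spec}(R_0)$ where one of these variables vanishes has dimension at most $4$. Its complement is $\mathbb{A}^3\times\mathbb{G}_m^2$. Since complete intersections are unmixed, $R_0$ is a domain. The values of $s$ come from Lemma~\ref{lem:weights}.

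\begin{table}[ht]\small
\caption{Models with an action of a torus of dimension at least two}\label{table:1}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lllcccc}
\toprule
 & $F_1=0$ & $F_2=0$ & $w'$ & $s(w')$ & $w''$ & $s(w'')$\\
\midrule
(a0) & $x_1y_1=zx^2$ & $zx_1y_2=t^2$ & \multicolumn{4}{c}{$s(w)=36w_1+26w_2+32w_3$}\\
(a1) & $x_1y_1=xt+zy^2$ & $zx_1y_2=ty_1$ & $(2,1,0)$ & $104$ & $(0,1,2)$ & $100$\\
(a2) & $x_1y_1=xt$ & $zx_1y_2=ty_1+z^2y^2$ & $(2,1,0)$ & $104$ & $(0,1,1)$ & $63$\\
\midrule
(b0) & $x_1y_1=zx^2$ & $z^2x_1x_3=yt$ & \multicolumn{4}{c}{$s(w)=36w_1+34w_2+34w_3$}\\
(b1) & $x_1y_1=xt$ & $z^2x_1x_3=yt+z^2x^2$ & $(1,2,0)$ & $99$ & $(1,0,2)$ & $109$\\
(b2) & $x_1y_1=x(y+t)$ & $z^2x_1x_3=yt$ & $(1,0,0)$ & $31$ & $(0,1,1)$ & $73$\\
(b3) & $x_1y_1=xt$ & $z^2x_1x_3=y^2+zxt$ & $(2,1,0)$ & $114$ & $(0,1,2)$ & $94$\\
(b4) & $x_1y_1=x_3t$ & $z^2x_1x_3=y^2+zxt$ & $(2,1,0)$ & $114$ & $(0,1,2)$ & $104$\\
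(b5) & $x_1y_1=xt$ & $z^2x_1x_3=y^2+ty_1$ & $(2,1,0)$ & $114$ & $(0,1,1)$ & $73$\\
\midrule
(c1) & $x_3y_1=x_1y$ & $y_1y_3=y^2+z^2x_1^2$ & $(1,0,0)$ & $26$ & $(0,1,1)$ & $70$\\
(c2) & $x_3y_1=x_1y$ & $y_1y_3=y^2+z^2x_1x$ & $(2,1,0)$ & $99$ & $(0,1,1)$ & $70$\\
(c3) & $x_3y_1=zx_1^2+x_1y_3$ & $y_1y_3=y^2$ & $(1,0,0)$ & $26$ & $(0,1,2)$ & $108$\\
(c4) & $x_3y_1=zx_1^2+xy$ & $y_1y_3=y^2$ & $(1,0,1)$ & $64$ & $(0,1,1)$ & $70$\\
(c5) & $x_3y_1=zx_1^2+xy_3$ & $y_1y_3=y^2$ & $(1,0,1)$ & $64$ & $(0,1,2)$ & $108$\\
(c6) & $x_3y_1=zx_1x+x_1y_3$ & $y_1y_3=y^2$ & $(2,1,0)$ & $114$ & $(0,1,2)$ & $108$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]\small
\caption{The remaining models. In (d2), $b\in\mathbb{C}$. In (e1), $a^2+\varepsilon^2\neq0$}\label{table:2}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lllccc}
\toprule
 & $F_1=0$ & $F_2=0$ & $w$ & $s(w)$ & $44A(w)/s(w)$\\
\midrule
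(d2) & $x_3y_1=x_1y$ & $y_1y_3=y^2+bzxy+z^2(x^2+x_1x_3)$ & $(1,2,1)$ & $143$ & $16/13$\\
(d3) & $x_3y_1=x_1y+zx^2$ & $y_1y_3=zxy+z^2x_1x_3$ & $(1,3,1)$ & $182$ & $110/91$\\
(d4) & $x_3y_1=x_1y+zx^2$ & $y_1y_3=y^2+z^2x_1x_3$ & $(1,4,2)$ & $260$ & $77/65$\\
\midrule
(e1) & $x_3y_1=x_1y_3+x(\varepsilon y+azx_1)$ & $y_1y_3=y^2+z^2x_1^2$ & $(1,1,1)$ & $111$ & $44/37$\\
(e2) & $x_3y_1=x_1y_3+xy$ & $y_1y_3=zx_1y+z^2x_1x$ & $(1,2,1)$ & $150$ & $88/75$\\
(e3) & $x_3y_1=x_1y_3+xy$ & $y_1y_3=zx_1y+z^2x^2$ & $(1,3,1)$ & $189$ & $220/189$\\
(e4) & $x_3y_1=x_1y_3+zx^2$ & $y_1y_3=y^2+z^2x_1^2$ & $(1,2,2)$ & $196$ & $55/49$\\
(e5) & $x_3y_1=x_1y_3+xy$ & $y_1y_3=y^2+z^2x_1x$ & $(2,2,1)$ & $199$ & $220/199$\\
(e6) & $x_3y_1=x_1y_3+zx^2$ & $y_1y_3=y^2+z^2x_1x$ & $(2,3,2)$ & $284$ & $77/71$\\
\bottomrule
\end{tabular}
\end{table}

When we degenerate to one of these models, we rescale the variables and equations to normalize the non-zero coefficients, without further comment.

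\section{Estimating local thresholds}

In this section, $X$ is a model, $O$ is a point of $X$, and $p=g(O)=[1:0:0]$.

\subsection{Smooth fibers}\label{sub:smooth}

Suppose that $O\notin E$, that $X$ is smooth at $O$, and that the fiber through $O$ is a curve. Choose coordinates in which $O$ is the origin of the chart $x_1=z=1$. Since $F_1$ does not vanish identically over $p$, we may assume that its linear part at $O$ is $y_1$. We may also assume that the linear part of $F_2$ is $y_2$ if $g$ is smooth at $O$, and $x_3$ otherwise. We use chart~a in the first case and chart~b in the second.

Let $q_1,q_2$ be the quadratic parts of the two eliminated variables as functions of $x,y,t$. Their common zeros in $\PP^2$ correspond to the lines in $V$ through $O$. So there are finitely many such lines exactly when $q_1$ and $q_2$ are coprime.

In chart~a, the equations are
\begin{equation}\label{eq:a}
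y_1=t\ell_1+G_1+M_1,\qquad y_2=c_0t^2+t\ell_2+G_2+M_2+t\lambda+K.
\end{equation}
Here the $\ell_i$ are linear and the $G_i$ are quadratic in $(x,y)$, the $M_i$ are bilinear in $(x,y)$ and $(y_1,y_2)$, the form $K$ is quadratic in $(y_1,y_2)$, and $\lambda=c_1y_1+c_2y_2$. The fiber through $O$ is smooth if and only if $c_0\neq0$.

\begin{lemma}\label{lem:smooth}
Suppose that $O\notin E$, that the fiber through $O$ is a smooth conic, and that finitely many lines in $V$ pass through $O$. Then $\sigma_O(X)\leqslant36$.
\end{lemma}

\begin{proof}
Since $c_0\neq0$, after a general linear change of $x,y$ the forms $q_1,q_2$ have no common zero on the line $y=0$. The pencil spanned by their restrictions contains two squares. Choose one that is not proportional to $q_1(x,0,t)$. As $x$ divides $q_1(x,0,t)$, we can arrange that $q_2(x,0,t)=t^2$. Then $x^2$ occurs in $q_1$. With the weight $(3,6,4)$, the pair $(X,O)$ degenerates to (a0). The sections on this toric model are spanned by monomials, so $(b_1,b_2,b_3)=(36,26,32)$. Now apply Lemmas~\ref{lem:degeneration} and~\ref{lem:body}.
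\end{proof}

\subsection{Degenerations at points of $E$}

Suppose that $O\in E$, that $F_2|_{z=0}$ is non-degenerate, and that the bilinear form $F_1|_{z=0}$ has rank at least two. Suppose also that $\ell_O\neq0$, that the fiber through $O$ is a curve, and that $X$ is smooth along this fiber. We can take $O$ to be the origin of chart~c, with $\ell_O=x_3$. Then \eqref{eq:X} becomes
\begin{equation}\label{eq:c}
x_3y_1=y\ell+y_3\ell'+z\alpha,\qquad y_1y_3=y^2+z^2\beta,
\end{equation}
where $\ell,\ell'$ are linear forms in $x_1,x_2,x_3$, and $\gamma=\ell^2+4x_3\ell'$. Put
$$
T_O=\{x_3=0\},\qquad k=(\Delta\cdot T_O)_p,
$$
and assume that $T_O\not\subset\Delta$.

\begin{lemma}\label{lem:E}
The pair $(X,O)$ degenerates with a positive weight to one of the following models. For models in Table~\ref{table:2}, the weight is the one listed there.
\begin{enumerate}
\item If the fiber is transversal to $E$ at $O$, then $p\notin B$, and the model is \textup{(c1), (c2), (d2), (d3), (d4)} for $k=0,1,2,3,4$, respectively.
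\item If $g$ is smooth at $O$ and the fiber is not transversal to $E$, the model is \textup{(c3), (c4)} or \textup{(c5)}.
\item If $g$ is not smooth at $O$, then $p\in\Delta\cap B$, and $T_O$ is the tangent line of $B$ at $p$. The point $p$ belongs to one of the seven rows with $p\in B$ in Main Theorem. In the order of these rows, the model is \textup{(e1), (e2), (e3), (c6), (e4), (e5), (e6)}.
\end{enumerate}
In case \textup{(3)}, the fiber is a double line exactly for the models \textup{(c6), (e5), (e6)}. For \textup{(c6)}, one has $\sigma_O(X)\geqslant38$.
\end{lemma}

\begin{proof}
(1) Here $\ell(p)\neq0$, so $\gamma(p)\neq0$. Take $x_1=\ell$. Adding to $y$ a linear form in $u_1,u_2,u_3$, we make $\alpha\equiv ax^2$ modulo $x_3$. Next we add a multiple of $zF_1$ to $F_2$ to remove the term $zx_1y$, and we absorb the new terms containing $y_1$ or $y_3$ into the product $y_1y_3$. The last step changes $\alpha$ by a multiple of $x_3$. With new $\beta$, the equations are
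$$
x_3y_1=x_1y+y_3\ell'+z(ax^2+x_3\nu),\qquad y_1y_3=y^2+zy(bx+b'x_3)+z^2\beta,
$$
where $\nu$ is linear. Write
\begin{equation}\label{eq:beta}
\beta(1,x,x_3)=\beta_0+\beta_1x+\beta_2x^2+\beta_3x_3+\cdots,
\end{equation}
where the omitted terms are multiples of $xx_3$ and $x_3^2$. The equation of $\Delta$ restricts to $T_O$ as
$$
\beta_0+\beta_1x+\beta_2x^2-abx^3+a^2x^4.
$$
If $k\geqslant2$, then $\beta_3\neq0$, since otherwise $dF_2$ vanishes at the point of the fiber where $y_1=y=y_3=0$. For $k=0,\ldots,4$, the weights $(1,1,1)$, $(2,3,2)$, $(1,2,1)$, $(1,3,1)$, $(1,4,2)$ give the required models.

(2) Here $\ell(p)=0$ and $\alpha(p)\neq0$. By the rank assumption, one of the monomials $x_1y_3$, $xy$, $xy_3$ occurs in $F_1$. According to the first one in this list that occurs, the weight $(2,1,2)$, $(1,1,2)$ or $(1,1,3)$ gives (c3), (c4) or (c5).

(3) Here $\ell(p)=\alpha(p)=0$. Then $\ell'(p)\neq0$, because the fiber is a curve. Take $x_1=\ell'$. Modulo $x_3$, write $\ell\equiv\varepsilon x$ and $\alpha\equiv a_1x_1x+a_2x^2$, and use the notation \eqref{eq:beta}. The conic $B$ is smooth at $p$ with tangent line $T_O$, and it is smooth everywhere if and only if $\varepsilon\neq0$. The curve $\Delta$ is singular at $p$ if and only if $\beta_0=0$, which is also the condition for the fiber to be a double line. The equation of $\Delta$ restricts to $T_O$ as $x^2\varphi$, where
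$$
\varphi=(a_1+a_2x)^2+\varepsilon^2(\beta_0+\beta_1x+\beta_2x^2)\neq0.
$$

Let $\beta_0\neq0$. If $k=2$, we get (e1). If $k>2$ and $\varepsilon=0$, then $a_1=0\neq a_2$ and $k=4$, and we get (e4). If $k>2$ and $\varepsilon\neq0$, then $a_1\neq0$. Scale $\varepsilon$ to $1$, and take $y+z(a_1x_1+a_2x)$ as the new $y$. In the chart, the equations become
$$
x_3=y_3+xy+\cdots,\qquad y_3=y^2-2zy(a_1+a_2x)+z^2\varphi+\cdots,
$$
where the omitted terms are divisible by $yx_3$ or $zx_3$. We get (e2) if $k=3$, and (e3) if $k=4$.

Let $\beta_0=0$. If $a_1\neq0$, then $k=2$, and the weight $(2n,n+1,2)$ gives (c6) for every $n\geqslant2$. Thus $\sigma_O(X)\geqslant\frac{114n+108}{3n+3}$ for all these $n$, so $\sigma_O(X)\geqslant38$.

Suppose finally that $\beta_0=a_1=0$. Whenever $\beta_0=0$, after eliminating $y_3$ the linear part of $F_2$ along the double line is
\begin{equation}\label{eq:double}
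x_3(y_1^2-a_3y_1z-\beta_3z^2)-xz(a_1y_1+\beta_1z),
\end{equation}
where $a_3$ is the coefficient of $x_1x_3$ in $\alpha$. Smoothness along the line therefore forces $\beta_1\neq0$. If $\varepsilon\neq0$, then $k=3$, and we get (e5). If $\varepsilon=0$, then $a_2\neq0$ and $k=4$, and we get (e6).
\end{proof}

\subsection{The models in Table~\ref{table:1}}

\begin{proposition}\label{prop:one}
Let $X_0$ be a model in Table~\ref{table:1}. Then $\sigma_O(X_0)\leqslant38$ for \textup{(b3), (b4), (b5), (c6)}, and $\sigma_O(X_0)\leqslant37$ for the other rows.
\end{proposition}

\begin{proof}
For the toric models (a0) and (b0), apply Lemma~\ref{lem:body}(1). In the other rows, $w'$ and $w''$ satisfy the required inequality. By Lemma~\ref{lem:torus}, it is enough to prove $s(D)\leqslant37$ when $D$ is a coordinate plane or some $D_\lambda$.

\smallskip
\emph{Row} (c1). We have $s(\{x=0\})=26$. Any other $D$ is given by a linear form in $y,z$. The elements $y_3\pm2zx_3$ of degree $H$ restrict to $(y\pm z)^2$. So we can choose $D'\neq D$ among the divisors $\{y\pm z=0\}$, and $s(D')\geqslant32$. Take a basis of $(R_0)_{mL}$ that is compatible with $D$ and $D'$ and consists of elements $x^ih(y,z)$, with $h$ homogeneous of some degree $j$.

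A monomial of degree $mL$ in which $z$ has exponent $r$ has degree $m+r$ in $x_1,x_2,x_3$ and degree $m-r$ in $y_1,y_2,y_3$. If it contributes to $x^ih$ and $x_3$ has exponent $e$ in it, then $i\leqslant m+r$ and $j\leqslant2m+e$. Hence $h$ is divisible by $z^{(i-m)_+}$ and by $y^{(j-2m)_+}$. One of the planes $\{z=0\}$, $\{y=0\}$ differs from both $D$ and $D'$. Therefore
$$
s(D)+32+44I\leqslant s(w'')=70,
$$
where $I$ is the mean over $\Omega$ of $(\nu_1-1)_+$ or of $(\nu_2+\nu_3-2)_+$, and the $\nu_i$ are the coordinates on $\mathbb{R}^3$. Choose an order in which $y_3$ has leading monomial $z^2$. Then $\Omega$ contains the tetrahedra with vertices
$$
x^2z,\ x,\ xy,\ xz^2\qquad\text{and}\qquad yz^2,\ y^2z,\ z^2,\ xz^2.
$$
Their normalized volumes are $2$ and $1$, and the two functions have means $\frac14$ and $\frac12$ on them, respectively. In both cases $44I\geqslant1$, so $s(D)\leqslant37$.

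\smallskip
\emph{Row} (b2). We have $s(\{x=0\})=31$. The planes $\{y=0\}$ and $\{t=0\}$ are exchanged by an automorphism, so each has $s\leqslant\frac{73}{2}$ by Lemma~\ref{lem:sum}. On $D_\lambda$, the sections $zx_i^2$ restrict to multiples of $1,x^2,t^4$, which span a triangle of area $4$. So $s(D_\lambda)<35$ by Lemma~\ref{lem:body}.

\smallskip
\emph{The other rows.} In each row of the next table, an eliminated variable vanishes on one member $D_*$ of the pencil $D_\lambda$. This variable is $y_1$ in (a1), $y_2$ in (a2), $y_3$ in (c2), and $x_3$ otherwise. Apply Lemma~\ref{lem:sum} with $w'$ or $w''$, together with Lemma~\ref{lem:weights}(2). Pair each coordinate plane with $D_*$. Pair $D_\lambda$ with $\{x=0\}$, except in (b1), where we pair it with $\{y=0\}$. We obtain the following upper bounds for $s(D)$.
\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lcccccccc}
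\toprule
$D$ & (a1) & (a2) & (b1) & (b3) & (b4) & (b5) & (c2) & (c6)\\
\midrule
$x=0$ & $36$ & $36$ & $\ast$ & $31$ & $31$ & $31$ & $33.5$ & $31$\\
$y=0$ & $\circ$ & $31$ & $23.5$ & $\circ$ & $\circ$ & $21$ & $\ast$ & $\circ$\\
$t=0$ or $z=0$ & $34$ & $31$ & $28.5$ & $21$ & $26$ & $21$ & $\ast$ & $28$\\
$D_\lambda$ & $26$ & $26$ & $33.5$ & $31$ & $31$ & $31$ & $23.5$ & $31$\\
\bottomrule
\end{tabular}
\end{center}
For the entries $\circ$, the restrictions to $D$ of sections of $L$ include $1,x^2,t,xt^2,x^2t^2$ in (a1), (b3), (b4), and they include $1,x,z,x^2z,x^2z^3$ in (c6). Both polygons have area $\frac72$, so $s(D)<35$.

There remain the entries $\ast$ and all the divisors in (c3), (c4), (c5). A general point $Q$ of each of them lies on a smooth fiber. If $D=\{z=0\}$, this fiber is transversal to $E$ at $Q$. Then $(X_0,Q)$ degenerates to (c1) by Lemma~\ref{lem:E}, so $s(D)\leqslant\sigma_Q(X_0)\leqslant37$.

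Otherwise $Q\notin E$. The lines through $Q$ are cut out by the restrictions of two quadratic forms to the tangent space of $V$. These are $xt$ and $yt+x^2$ in (b1). In the coordinates $u_1,u_2,y$ on the chart $y_1=1$ of $V$, they are $u_1y$ and $y^2+u_1u_2$ in (c2), and they are $u_1^2+y(\cdots)$ and $y^2$ in (c3), (c4), (c5). They are coprime in every case, so $s(D)\leqslant36$ by Lemma~\ref{lem:smooth}.
\end{proof}

\subsection{Points outside $E$}

\begin{definition}
A point $O\in X\setminus E$ is \emph{ordinary} if the following conditions hold:
\begin{itemize}
\item[(i)] the fiber through $O$ is a curve, and $X$ is smooth along it;
\item[(ii)] finitely many lines in $V$ pass through $O$;
\item[(iii)] if a line in the fiber passes through $O$ and meets $E$ at $N$, then $\ell_N\neq0$;
\item[(iv)] if the fiber is a pair of distinct lines meeting at $N\in E$, then either $Q_1$ has rank at least $5$, or some line in $V$ through $O$ is not contained in $\{\ell_N=0\}$.
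\end{itemize}
\end{definition}

\begin{proposition}\label{prop:ordinary}
Let $O$ be ordinary. Then $\sigma_O(X)\leqslant37$ if its fiber is reduced, and $\sigma_O(X)\leqslant38$ otherwise.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sub:smooth}. By Lemma~\ref{lem:smooth}, we may assume that the fiber is singular. Whenever we find a degeneration to a model in Table~\ref{table:1}, we conclude by Lemma~\ref{lem:degeneration} and Proposition~\ref{prop:one}.

\smallskip
\emph{Case 1: $O$ is the singular point of a reduced fiber.} In chart~b, we can arrange that $q_2=yt+cx^2$. We have $q_1=x(ax+\ell(y,t))$ with $\ell$ linear.
\begin{itemize}
\item If $\ell=0$, then $a\neq0$ by (ii), and the weight $(5,4,4)$ gives (b0).
\item If $c=0$ and $a\neq0$, the weight $(4,5,5)$ gives (b0).
\item If $c\neq0$ and $\ell\neq0$, we may assume that $t$ occurs in $\ell$. The weight $(4,5,3)$ gives (b1).
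\item If $c=a=0$, then both $y$ and $t$ occur in $\ell$ by (ii). The weight $(1,1,1)$ gives (b2).
\end{itemize}

\smallskip
\emph{Case 2: the fiber is a double line.} In chart~b, we may assume that $q_2(0,y,t)=y^2$. Give $(x,y,t)$ the weight $(2,1,0)$, and give $y_1,x_3$ weight $2$. The parts of lowest weight of the equations are
$$
y_1=t\ell_1(x,x_3),\qquad x_3=y^2+t\ell_2(x,x_3)+cty_1,
$$
with $\ell_1,\ell_2$ linear, and $\ell_1\neq0$ by (iii). The variable $x$ occurs in $\ell_2$ or in $c\ell_1$. Otherwise, after eliminating $y_1$, the linear part of $F_2$ along the line would be $x_3$ times a binary quadratic form in $z,t$, and $X$ would be singular at its zeros.

If $x$ occurs in $\ell_2$, we degenerate to (b3) or (b4), according to whether $x$ occurs in $\ell_1$ or not. If $x$ does not occur in $\ell_2$, we degenerate to (b5). The weight is $nw'+w''$ with $n\gg0$.

\smallskip
In the remaining cases, $g$ is smooth at $O$, and the equations are \eqref{eq:a} with $c_0=0$. The line $x=y=y_1=y_2=0$ lies in the fiber, and $\ell_1\neq0$ by (iii). Smoothness of $X$ at the point of this line where $z=c_2t$ gives
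\begin{equation}\label{eq:lambda}
c_1\ell_1+c_2\ell_2\neq0.
\end{equation}

\smallskip
\emph{Case 3: $\ell_1$ and $\ell_2$ are dependent.} Adding a multiple of $y_1$ to $y_2$, we may assume that $\ell_1=x$ and $\ell_2=0$. Then $c_1\neq0$. By (ii), the monomial $y^2$ occurs in $G_1$ or in $G_2$. We degenerate to (a2) if it occurs in $G_2$, and to (a1) otherwise. Again the weight is $nw'+w''$ with $n\gg0$.

\smallskip
\emph{Case 4: $\ell_1$ and $\ell_2$ are independent.} By \eqref{eq:lambda}, we have $\lambda\neq0$. Adding a multiple of $y_1$ to $y_2$, we may assume that $\lambda$ is a multiple of $y_1$ or of $y_2$. Take $x=\ell_1$ and $y=\ell_2$. Consider
$$
h_1=x_1y_2-yt,\qquad h_2=xy_2-yy_1,\qquad h_3=zh_2-y_1\lambda,
$$
which have degrees $L$, $L$ and $2H$. In the chart,
\begin{align*}
h_1&=t\lambda+G_2+M_2+K,\\
h_2&=xh_1-y(G_1+M_1),\\
h_3&=x(G_2+M_2+K)-(y+\lambda)(G_1+M_1).
\end{align*}
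The cubic form $\Gamma=xG_2-yG_1$ is non-zero by (ii).

Order monomials by their degree in $(x,y)$, then by their degree in $t$, and then by their degree in $x$. The leading monomials of $y_1,y_2$ are $xt,yt$. Those of $h_1,h_2$ are $yt^2,xyt^2$ if $\lambda\in\mathbb{C}y_2$, and $xt^2,x^2t^2$ if $\lambda\in\mathbb{C}y_1$. That of $h_3$ is the leading monomial $x^ay^{3-a}$ of $\Gamma$. So $\Omega$ contains three polytopes with disjoint interiors:
\begin{itemize}
\item the prism $\{\nu_1,\nu_2\geqslant0,\ \nu_1+\nu_2\leqslant2,\ 0\leqslant\nu_3\leqslant1\}$;
\item the roof, spanned by the top face of the prism and the leading monomials of $h_1,h_2$;
\item the wedge, spanned by the pentagon in which the prism and the roof meet $\{\nu_1+\nu_2=2\}$ and by the points $\frac12(a+2,3-a,0)$, $\frac12(a,5-a,0)$, which come from $x^2h_3,y^2h_3\in R_{2L}$.
\end{itemize}
Their normalized volumes and moments (normalized volume times barycenter) are as follows.
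\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
\toprule
 & volume & moment if $\lambda\in\mathbb{C}y_2$ & moment if $\lambda\in\mathbb{C}y_1$\\
\midrule
prism & $12$ & $(8,8,6)$ & $(8,8,6)$\\
roof & $6$ & $(\frac72,5,8)$ & $(\frac{11}{2},3,8)$\\
wedge & $4$ & $(\frac{27+5a}{8},\frac{42-5a}{8},\frac94)$ & $(\frac{30+5a}{8},\frac{39-5a}{8},\frac94)$\\
\bottomrule
\end{tabular}
\end{center}
The volumes add up to $22$, so these polytopes fill $\Omega$. Hence $(b_1,b_2,b_3)$ equals
$$
\Big(\frac{119+5a}{4},\frac{146-5a}{4},\frac{65}{2}\Big)\qquad\text{or}\qquad\Big(\frac{138+5a}{4},\frac{127-5a}{4},\frac{65}{2}\Big),
$$
respectively. By Lemma~\ref{lem:body}, we have $\sigma_O(X)\leqslant37$ unless $\lambda\in\mathbb{C}y_1$ and $\Gamma\in\mathbb{C}x^3$.

In this last situation, the two lines of the fiber meet at a point $N\in E$, and $\ell_N$ is a multiple of $x$. All lines through $O$ lie in $\{x=0\}$, because $xq_2-yq_1=\Gamma$. By (iv), the quadric $Q_1$ has rank at least $5$, so $F_1\notin(x,y_1)$. Since $x$ divides $G_1$, the monomial $yy_2$ must occur in $M_1$.

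Now order monomials first by the weight $(5,3,0)$ and then by their degree in $t$, breaking ties lexicographically. The leading monomials of $y_1,y_2,h_1,h_2$ become $xt,yt,xt^2,y^3t$. So $\Omega$ contains the prism, the pyramid with apex $y^3t$ over the face $\nu_1+\nu_2=2$ of the prism, and the tetrahedron with vertices $t,x^2t,y^3t,xt^2$. Their normalized volumes are $12$, $4$, $6$, and their moments are $(8,8,6)$, $(3,6,\frac52)$, $(\frac92,\frac92,\frac{15}{2})$. Thus $(b_1,b_2,b_3)=(31,37,32)$, and $\sigma_O(X)\leqslant37$.
\end{proof}

\subsection{The models in Table~\ref{table:2}}

\begin{proposition}\label{prop:two}
Suppose that $(X,O)$ degenerates to a model $X_0$ in Table~\ref{table:2} with the weight $w$ listed there. Then $\sigma_O(X)\leqslant37$ for \textup{(d2)} and \textup{(d3)}, and $\sigma_O(X)=s(w)/A(w)$ for the other rows.
\end{proposition}

\begin{proof}
Let $Z$ be the closure of the orbit of a point $Q\in U\setminus\{O\}$. We prove that
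$$
\sigma_Z(X_0)\leqslant
\begin{cases}
\frac{75}{2}&\text{for (e2) and (e3)},\\
38&\text{for (e5) and (e6)},\\
37&\text{for the other rows}.
\end{cases}
$$
By Lemma~\ref{lem:degeneration}, this is enough. Note that $\sigma_Z(X_0)\leqslant\sigma_Q(X_0)$.

\smallskip
\emph{Step 1: the conic bundle over $x_1=1$.} In row (d$k$), eliminating $y$ gives
\begin{equation}\label{eq:d}
y_1\big(y_3+\text{a form linear in }y_1,z\big)=z^2(x_3\pm x^k).
\end{equation}
The derivatives in $y_3$, $x_3$, $y_1$ have no common zero. In the rows (e1)--(e6), eliminating $y_3$ gives
$$
y_1\big(x_3y_1+\text{a form linear in }y,z\big)=\Phi,
$$
where $\Phi$ is $y^2+z^2$, $z(y+zx)$, $z(y+zx^2)$ or $y^2+z^2x$. The derivative in $x_3$ is $y_1^2$, and $\Phi$ defines a smooth curve in $\mathbb{A}^1\times\PP^1$. So in every row $X_0$ is smooth over $x_1\neq0$, and the fibers there are curves. The discriminant in this affine plane is a curve $x_3=cx^j$ with $c\neq0$ and $2\leqslant j\leqslant4$, together with the line $x=0$ in (e5) and (e6). In particular, a double fiber occurs only in these two rows.

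\smallskip
\emph{Step 2: $Q\notin E$.} By Proposition~\ref{prop:ordinary}, it suffices to show that $Q$ is ordinary. Condition (i) follows from Step~1.

For (ii), use the coordinates $u_1,u_2,y$ on the chart $y_1=1$ of $V$. The lines through $Q$ are cut out by $Q_1|_{y_1=0}$ and $Q_2|_{y_1=0}$, where $u_3,y_3$ are replaced by their differentials at $Q$. In each row, one of these two forms involves neither $u_3$ nor $y_3$. Outside (e1), reduction modulo $u_1$ shows that none of its irreducible factors divides the other form. In (e1), the forms are $u_1y_3+u_2(\varepsilon y+au_1)$ and $y^2+u_1^2$, with $y_3$ linear in $u_1,y$. They are coprime because $a^2+\varepsilon^2\neq0$.

In the rows (d$k$), equation \eqref{eq:d} shows that a singular fiber consists of the line $y_1=0$ and a second line. Only the second one can contain $Q$, and it meets $E$ at a point with $y_1\neq0$. This gives (iii) and (iv).

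In the rows (e1)--(e6), we have $\ell_N\neq0$ for all $N\in E$, and $Q_1$ has rank at least $5$ except in (e1) with $\varepsilon=0$. In that case, $x_3=y^2+z^2+axz$ with $a\neq0$, and the only point of $E$ over $x_1\neq0$ that is singular in its fiber is $O$. If $Q=(0,y_0,z_0)$ lies in this fiber, then varying $x$ gives a line in $V$ through $Q$. On this line, $\ell_O=x_3=az_0x$ is non-zero. So (iv) holds.

\smallskip
\emph{Step 3: $Q\in E$, and the row is not} (d3), (e2) \emph{or} (e3). Then $F_2|_{z=0}$ is non-degenerate, and we apply Lemma~\ref{lem:E} at $Q=(x_0,y_0,0)$. The point $g(Q)$ is not the origin.

In (d2) and (d4), the fiber is transversal to $E$ at $Q$, and $T_Q=\{x_3=y_0\}$. By Step~1, we have $(\Delta\cdot T_Q)_{g(Q)}\leqslant1$. So $(X_0,Q)$ degenerates to (c1) or (c2), and $\sigma_Q(X_0)\leqslant37$. This completes the proof of the proposition for (d2) and (d4).

In (e1), (e4), (e5), (e6), let $\varepsilon$ be the coefficient of $xy$ in the first equation. Then $T_Q=\{x_3=y_0^2+\varepsilon y_0x\}$. The curve $x_3=cx^j$ has no inflection points away from the origin, so $(\Delta\cdot T_Q)_{g(Q)}\leqslant2$. If $g$ is smooth at $Q$, then $(X_0,Q)$ degenerates to one of (c1)--(c5) or to (d2), so $\sigma_Q(X_0)\leqslant37$.

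If $g$ is not smooth at $Q$, then the row is (e5), or (e1) with $a=0$, and $Z=\{z=2y+\varepsilon x=0\}$ with $\varepsilon\neq0$. For the weight $(0,0,1)$, the parts of lowest weight are $x_3y_1=x_1y_3+\varepsilon xy$ and $y_1y_3=y^2$. They define a standard model, so $s(\{z=0\})=23$. Use the lexicographic order in the coordinates $(z,2y+\varepsilon x,x)$. The sections $x_1y_1$, $x_3y_3$, $zx_1^2$, $zx_3^2$ have leading monomials $1$, $x^4$, $z$, $zx^4$. They span a polygon of area $4$, so $\sigma_Z(X_0)<35$ by Lemma~\ref{lem:body}.

\smallskip
\emph{Step 4: $Q\in E$, and the row is} (d3), (e2) \emph{or} (e3). Here $w=(1,n,1)$, with $n=2$ or $n=3$. The curve $Z$ is given in $\{z=0\}$ by $x=0$, by $y=0$, or by $y=\lambda x^n$ with $\lambda\neq0$. The terms of lowest order in $z$ of sections of $L$ include
\begin{align*}
&1,\ x,\ y,\ xy^2,\quad z,\ zx^2,\ zy,\ zxy^2,\ zx^2y^2,\quad z^2(y-x^n)&&\text{in (e2) and (e3)},\\
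&1,\ x,\ xy,\ y^2,\quad z,\ zx^2,\ zy^2,\ zx^2y,\ zxy^2,\quad z^2(y-x^n)&&\text{in (d3)}.
\end{align*}
The last term comes from $zx_1x_3-xy_3$ in the first line and from $x_1y_3-zxx_3$ in the second. The other terms come from monomials in the Cox ring.

Take the lexicographic order in $(z,x,y)$ or in $(z,y,x)$, and let $z^2x^iy^j$ be the leading monomial of the last term. The first nine monomials span a polytope of normalized volume $15$. The pyramid over its top face with apex $z^2x^iy^j$ has normalized volume $7$. So these two polytopes fill $\Omega$. In the order $(x,y,z)$, their moments are $(13,13,\frac{17}{2})$ and $(\frac{23+7i}{4},\frac{19+7j}{4},\frac{35}{4})$ in the first line, and $(\frac{21}{2},13,\frac{17}{2})$ and $(\frac{19+7i}{4},\frac{19+7j}{4},\frac{35}{4})$ in the second. Hence
$$
b_z=\frac{69}{2},\qquad b_y=\frac{71+7j}{2},\qquad
b_x=\frac{75+7i}{2}\ \text{in (e2), (e3)},\qquad b_x=\frac{61+7i}{2}\ \text{in (d3)}.
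$$
For $Z=\{z=x=0\}$, the first order gives $i=0$. For $Z=\{z=y=0\}$, the second order gives $j=0$. In both cases, Lemma~\ref{lem:body}(2) gives the required bound.

For the other curves, use the coordinates $(z,y-\lambda x^n,x)$. We still have $b_1=s(\{z=0\})=\frac{69}{2}$. By the lists above, $\Omega$ contains $1,x^{2n},z,zx^{2n}$, which span a polygon of area $2n\geqslant4$. So $\sigma_Z(X_0)<35$ by Lemma~\ref{lem:body}.
\end{proof}

\section{The proof of Main Theorem}

\subsection{The value of $\delta(X)$}

Let $X$ be a smooth Fano threefold in Family No.~2.16. Since $V$ is smooth, $Q_1$ has rank at least $5$. By the Lefschetz theorem, $V$ contains no surface of degree less than $4$, so finitely many lines pass through each of its points. The fibers of $E\to C$ are curves, so $\ell_N\neq0$ for every $N\in E$. This also implies that $F_1|_{z=0}$ has rank at least two. In particular, every point of $X\setminus E$ is ordinary.

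We claim that $T_O\not\subset\Delta$ for every $O\in E$. Otherwise, in the notation of \eqref{eq:c}, we have $\alpha^2+\beta\ell^2\equiv0$ modulo $x_3$. If $\ell\equiv0$, then $\alpha\equiv0$, and $V$ contains the quadric surface $\{u_3=y_3=Q_2=0\}$. If not, then $\alpha\equiv\ell\nu$ and $\beta\equiv-\nu^2$ for a linear form $\nu$, and $V$ contains the plane $\{u_3=y_3=y+z\nu=0\}$. Both are impossible. So Lemma~\ref{lem:E} applies at every point of $E$.

Next we match its cases with special points. Let $p\in\Delta\cap B$. Then $\alpha(p)=\gamma(p)=0$. As the fiber over $p$ is a curve, $F_1$ defines a line in $\Pi$ over $p$, and this line is tangent to $C$. The point of tangency gives a point $O\in E$ as in Lemma~\ref{lem:E}(3).

Let $p\notin B$. Then $p$ is not a singular point of $\Delta$, because the fibers over singular points are double lines, and these lie over $B$ by Lemma~\ref{lem:E}(3). There are two points $O\in E$ over $p$, both as in Lemma~\ref{lem:E}(1). The restriction of $\gamma$ to each $T_O$ is a square. The two lines $T_O$ are distinct if $B$ is smooth, since $F_1|_{z=0}$ is then non-degenerate. So the lines $T_O$ are exactly the lines through $p$ that meet $B$ in one point. Hence $p$ is special if and only if $k=4$ at one of these points $O$.

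Now Lemmas~\ref{lem:degeneration} and~\ref{lem:E} and Propositions~\ref{prop:one} and~\ref{prop:two} give the following. Over each special point $p$, there is a point $O\in E$ with $\delta_O(X)=\delta(p)$, and every point of $E$ with $\delta_O(X)<\frac{44}{37}$ is of this kind. Here the model (c6) gives $\sigma_O(X)=38$, that is, $\delta_O(X)=\frac{22}{19}$, and the other values are in Table~\ref{table:2}.

For $O\notin E$, Proposition~\ref{prop:ordinary} gives $\delta_O(X)\geqslant\frac{44}{37}$ if the fiber is reduced, and $\delta_O(X)\geqslant\frac{22}{19}$ otherwise. In the second case, $p=g(O)$ is special and $\delta(p)\leqslant\frac{22}{19}$. Finally, special points exist because $\Delta\cap B\neq\varnothing$, and all of them have $\delta(p)\leqslant\frac{44}{37}$. Therefore $\delta(X)=\min\delta(p)$.

\subsection{All eight values occur}

A threefold given by \eqref{eq:X} is smooth over the complement of $\mathrm{Sing}(\Delta)$. If it is smooth and $\gamma$ has rank at least two, then $V$ is smooth along $C$ as well, and the threefold belongs to Family No.~2.16.

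Every smooth quartic has an equation $\alpha^2+\beta\gamma=0$, see \cite[Section~6.2]{Dolgachev}, and smoothness forces $\gamma$ to have rank at least two. Take a quartic without hyperflexes. Replacing $(\alpha,\gamma)$ by $(\alpha+c\beta,\gamma-2c\alpha-c^2\beta)$ for general $c$, we may assume that $B$ contains no flex of $\Delta$. Then $\delta(X)=\frac{44}{37}$. These conditions are open and the family is irreducible, so this is the value for general $X$.

For the other values, take
$$
F_1=x_3y_1-\varepsilon x_2y_2-x_1y_3-z(\bar\alpha+x_3\mu),\qquad F_2=y_1y_3-y_2^2-z^2(\bar\beta+x_3\nu),
$$
where $\mu,\nu$ are general linear forms and $\varepsilon,\bar\alpha,\bar\beta$ are as follows.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccccccc}
\toprule
$\delta(X)$ & $77/65$ & $88/75$ & $220/189$ & $22/19$ & $55/49$ & $220/199$ & $77/71$\\
\midrule
$\varepsilon$ & $1$ & $1$ & $1$ & $1$ & $0$ & $1$ & $0$\\
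$\bar\alpha$ & $x_1^2$ & $x_1x_2$ & $x_1x_2$ & $x_1x_2$ & $x_2^2$ & $x_2^2$ & $x_2^2$\\
$\bar\beta$ & $0$ & $x_1x_2-x_1^2$ & $x_2^2-x_1^2$ & $x_1x_2$ & $x_1^2$ & $x_1x_2$ & $x_1x_2$\\
\bottomrule
\end{tabular}
\end{center}
As $\nu$ varies, the equation of $\Delta$ changes by multiples of $x_3\gamma$. The resulting linear system has finitely many base points, and the cubic $\{x_3\gamma=0\}$ is smooth at all of them except $[1:0:0]$. By Bertini's theorem, $\Delta$ is smooth away from $[1:0:0]$. When $\Delta$ is singular at this point, we have $(a_1,\beta_1)\neq(0,0)$ in \eqref{eq:double}, and $\beta_3$ is general. So the two binary forms in \eqref{eq:double} have no common zero. Thus $X$ is smooth in every column.

The point $[0:1:0]$ in the first column, and the point $[1:0:0]$ in the other columns, is special with the stated value of $\delta(p)$. At every other point of $\Delta\cap B$, the curve $\Delta$ is smooth and $k=2$. Indeed, in the notation of Lemma~\ref{lem:E}(3), we need $a_1^2+\varepsilon^2\beta_0\neq0$ there. If $\varepsilon=1$, this holds because $\beta$ takes a general value at the point. If $\varepsilon=0$, it holds because $\alpha$ has simple zeros on the line $x_1=0$. So all other special points have $\delta(p)\geqslant\frac{77}{65}$, and $\delta(X)$ is as stated. This completes the proof of Main Theorem.

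\end{document}
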